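\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{cyr}{U}{wncy}{m}{n}
\DeclareMathSymbol{\sha}{\mathord}{cyr}{"58}
\DeclareMathSymbol{\ba}{\mathord}{cyr}{"42}

\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\h}{\operatorname{h}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ol}{\overline}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}

\begin{document}
\title{On the Brauer-Manin obstruction and the generic period}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Eriksson and Scharaschkin
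that a variety over a number field has generic period 1 if its
locally constant Brauer classes do not obstruct zero-cycles of
degree 1 and its Albanese variety has finite Tate-Shafarevich group.
Saito's theorem for curves follows. The only global duality used is
that of Poitou and Tate for a finite module. Neither 1-motives nor
the Cassels-Tate pairing are needed, and the theorem of Harari and
Szamuely on torsors under semi-abelian varieties is reproved on the
way.
\end{abstract}

\tableofcontents

\section{The obstruction and the generic period}

We begin with the definitions. Let $k$ be a number field and
$\Gamma=\Gal(\ol k/k)$. For each place $v$ fix an embedding
$\ol k\subset\ol{k_v}$, with decomposition group $\Gamma_v$.
Varieties are smooth, quasi-projective and geometrically integral.
For a $k$-variety $X$ write $X_v$ and $\ol X$ for its base changes to
$k_v$ and $\ol k$, and put $\Br_1X=\ker[\Br X\to\Br\ol X]$.

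A class $\beta\in\Br_1X$ is \emph{locally constant} if, for every
$v$, its image in $\Br X_v$ comes from some $c_v\in\Br k_v$. These
classes, taken modulo $\Br k$, form the group $\ba(X)$. Let
$Z_0^a(X)^{\ba(X)}$ be the set of adelic zero-cycles $(z_v)$, all of
degree 1, such that $\sum_v\inv_v\beta(z_v)=0$ for every locally
constant $\beta$. Here $\beta(z_v)=c_v$, whatever the cycle $z_v$ of
degree 1. Moreover $c_v=0$ for almost all $v$, as one sees by
evaluating at an integral point. Hence
$Z_0^a(X)^{\ba(X)}\ne\emptyset$ says exactly the following.
\begin{itemize}
\item[(H)] Every $X_v$ has a zero-cycle of degree 1, and
$\sum_v\inv_vc_v=0$ for every locally constant class in $\Br_1X$
with local constants $c_v$.
\end{itemize}

Let $\h_0$ denote Suslin homology in degree 0, that is, zero-cycles
modulo the differences of the fibres at $0$ and $1$ of finite
correspondences from $\mathbb A^1$. For a projective variety this is
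the Chow group of zero-cycles. The \emph{index} $I$ and the
\emph{period} $P_X$ are the positive generators of
$\deg\h_0(X)$ and $\deg\bigl(\h_0(\ol X)^\Gamma\bigr)$. The
\emph{generic period} $\widetilde P$ is the supremum of $P_U$ over
the non-empty open subsets $U\subseteq X$. We shall prove the two
main theorems of Eriksson and Scharaschkin \cite{ES}.

\begin{Thm}\label{main}
Let $X$ be a variety over $k$ and $A$ the Albanese variety of a
smooth compactification of $X$. Suppose that
$$\sha^1(A)=\ker\Bigl[H^1(k,A)\to\prod_vH^1(k_v,A)\Bigr]$$
is finite. Then $Z_0^a(X)^{\ba(X)}\ne\emptyset$ implies
$\widetilde P=1$.
\end{Thm}

The second one sharpens a theorem of Saito \cite{Saito}, for which
see also \cite{CT}.

\begin{Thm}\label{curves}
Let $C$ be a projective curve over $k$ whose Jacobian has finite
Tate-Shafarevich group. Then $Z_0^a(C)^{\ba(C)}\ne\emptyset$ implies
$I=1$.
\end{Thm}

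In \cite{ES}, Theorem~\ref{main} is reduced to a theorem of Harari
and Szamuely \cite[Theorem 1.1]{HSz2}: a torsor $V$ under a
semi-abelian variety $S$ has a rational point if it satisfies (H) and
the abelian quotient $A$ of $S$ has finite $\sha^1(A)$. This extends
results of Manin \cite{Manin} for abelian varieties and of Sansuc
\cite{Sansuc} for tori, and it is where the difficulty lies. Its
proof uses the global duality for 1-motives of \cite{HSz1}, and
identifies the resulting Cassels-Tate pairing with the Brauer-Manin
pairing by means of hypercohomology with compact supports.

We keep the reduction of \cite{ES}, with proofs, and replace this
input by a direct argument. The point is that the whole inverse image
of $\sha^1(A)$ in $H^1(k,S)$ is killed by some integer $n$. So it is
enough to write $[V]=nu$ with $u$ locally trivial \emph{in $A$}; no
local condition is needed on the toric part. This is a problem about
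the one finite module $S[n]$, and it can be solved without any
duality theorem, local or global, for $S$ or for its torus.

The division by $n$ is done in two steps, on a known pattern. It is
that of the classical computation of the kernel of the Cassels-Tate
pairing \cite[I.6]{ADT} and of descent theory
\cite{CTSa,Sko,HSk}, from which the cochain method also comes.
P\'al and Schlank \cite{PS} treat the analogous question for
extensions of $\Gamma$ by a finite module. For torsors under abelian
varieties, Creutz \cite[Proposition 18]{Cr1}, \cite[\S6]{Cr2} relates
the Brauer-Manin obstruction to locally soluble $n$-coverings. What
we add is the weakened local condition, which lets this method reach
semi-abelian varieties using locally constant classes alone.

\section{The semi-Albanese torsor}

A semi-abelian variety is an extension $0\to T\to S\to A\to0$ of an
abelian variety by a torus. Every $k$-variety $U$ has a morphism
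$p\colon U\to V$ to a torsor under a semi-abelian variety $S$ which
is universal among such morphisms, and which stays universal over
$\ol k$. This is Serre's theorem \cite{Serre} with Galois descent;
see \cite[\S2 and Appendix]{Wit}. We call $V$ the
\emph{semi-Albanese torsor} of $U$. Rational maps from smooth
varieties to abelian varieties are morphisms, so the abelian quotient
of $S$ is the Albanese variety of any smooth compactification of $U$.

In a torsor, a combination $\sum n_ix_i$ of geometric points is a
point of $V$ if $\sum n_i=1$, and a point of $S$ if $\sum n_i=0$. In
particular a torsor with a zero-cycle of degree 1 has a rational
point. Let $A_0(\ol U)$ be the degree 0 part of $\h_0(\ol U)$. By
Spie\ss{} and Szamuely \cite[Lemma 3.1 and Theorem 1.1]{SS}, $p$
induces a homomorphism
$$\alpha\colon A_0(\ol U)\to S(\ol k)$$
which is bijective on torsion subgroups. As in \cite{ES}, this
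geometric fact serves only to translate the definition of the period.
For a projective curve it is part of the Abel-Jacobi theorem.

\begin{Lem}\label{period}
If $V(k)\neq\emptyset$, then $P_U=1$.
\end{Lem}

\begin{proof}
The differences $p(y)-p(y')$ generate a closed connected subgroup of
$\ol S$. By universality it is $\ol S$, so $\alpha$ is surjective.
The group $A_0(\ol U)$ is divisible: any two points of $\ol U$ lie in
the image of a smooth connected curve, and $A_0$ of such a curve is
the group of points of a generalized Jacobian
\cite[Theorem 3.1]{SV}. As $\alpha$ is bijective on torsion, the
snake lemma shows that $\ker\alpha$ is a $\Q$-vector space.

Thus the classes of degree 1 in $\h_0(\ol U)$ above a given $k$-point
of $V$ form a non-empty affine space over $\Q$. The group $\Gamma$
acts on it by affine maps with finite orbits, and the barycentre of
an orbit is an invariant class of degree 1.
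\end{proof}

\section{Proofs of the theorems}

We first show that (H) passes to open subsets
(Lemma~\ref{open}). Next we show that certain local Brauer classes
vanish (Lemma~\ref{local}), and use this to divide the class of a
torsor by any integer (Lemma~\ref{divide}). Both theorems then follow
in a few lines.

We use four classical duality statements. Cochains are continuous.
For a finite Galois module $M$, let $M'=\Hom(M,\mathbb G_m)$, and let
$\sha^i(M)$ be the group of everywhere locally trivial classes in
$H^i(k,M)$. Let $K$ be any completion of $k$.

\begin{itemize}
\item[(D1)] The cup product
$H^1(K,M')\times H^1(K,M)\to\Br K\subseteq\Q/\Z$ is a perfect pairing
of finite groups \cite[I.2.3, I.2.13]{ADT}.

\item[(D2)] Let $A$ be an abelian variety over $K$ with dual $B$, and
identify $B[n]$ with $A[n]'$ by the Weil pairing. Then the Kummer
images of $A(K)$ and $B(K)$ are exact annihilators under (D1)
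\cite[I.3.4--3.7]{ADT}.

\item[(D3)] Let $\mathbf P^1(M)$ be the restricted product of the
$H^1(k_v,M)$ with respect to the unramified subgroups. Every
continuous character of $\mathbf P^1(M)$ which kills $H^1(k,M)$ has
the form $(t_v)\mapsto\sum_v\inv_v(a\cup t_v)$ with $a\in H^1(k,M')$
\cite[I.4.10]{ADT}.

\item[(D4)] The following pairing
$\sha^1(M')\times\sha^2(M)\to\Q/\Z$ is perfect
(\cite[\S3]{Tate}; \cite[I.4.10]{ADT} and the explicit description in
that section). Given cocycles $a$ and $e$, choose
$t_v\in C^1(\Gamma_v,M)$ with $dt_v=e$. Since
$H^3(k,\ol k^*)=0$, we can also choose $h\in C^2(\Gamma,\ol k^*)$
with $dh=a\cup e$. The value of the pairing, which is independent of
these choices, is $\sum_v\inv_v(a\cup t_v+h)$.
\end{itemize}

The first lemma is known; compare \cite[Lemme 6.1]{Sansuc} and
\cite{ES}.

\begin{Lem}\label{open}
If $X$ satisfies {\rm(H)}, so does every non-empty open subset $U$,
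and so does every variety $V$ which receives a morphism from $U$.
\end{Lem}

\begin{proof}
If $X$ has a point over a finite extension of $k_v$, then so has $U$,
by the implicit function theorem. Hence $U_v$ has a zero-cycle of
degree 1.

Let $\beta\in\Br_1U$ be locally constant. Its residue along a prime
divisor $Z$ of $X$ defines a cyclic extension $F/k(Z)$. Let
$L\subseteq L'$ be the algebraic closures of $k$ in $k(Z)$ and in
$F$, so that $L'/L$ is cyclic. Constant classes have no residues, so
$F$ splits over $L_w(Z)=\operatorname{Frac}(k(Z)\otimes_LL_w)$ for
every place $w$ of $L$. Therefore $L'$ embeds in every $L_w$, and
$L'=L$ by Chebotarev's theorem. But then $F\otimes_LL_w$ is a domain,
and so is the split algebra $F\otimes_{k(Z)}L_w(Z)$. This forces
$F=k(Z)$.

A class without residues on $X$ lies in $\Br X$, by purity
\cite[\S3.7]{CTSk}. The Brauer group of a smooth variety injects into
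that of its function field, so the extended class is still algebraic
and locally constant, with the same constants. This proves (H) for
$U$. To get it for $V$, push the zero-cycles forward and pull the
Brauer classes back.
\end{proof}

Now fix a semi-abelian variety $S$ over $k$, with abelian quotient
$\pi\colon S\to A$, and an integer $n\ge1$. Put $M=S[n]$. Over a
completion $K$, multiplication by $n$ is a Galois covering
$S_{\ol K}\to S_K$ with profinite group $G=M\rtimes\Gal(\ol K/K)$,
where $(m,\sigma)$ acts on points by $y\mapsto m+\sigma y$. The
projection $\tau\colon G\to M$ is a 1-cocycle. For
$a\in H^1(K,M')$, let
$$\theta_S(a)\in\Br S_K$$
be the image of $a\cup\tau$ under the Hochschild-Serre map
$H^2(G,\ol K^*)\to\Br S_K$ of the covering.

\begin{Lem}\label{local}
If $a\in H^1(K,M')$ is orthogonal to the kernel of
$H^1(K,M)\to H^1(K,A)$, then $\theta_S(a)=0$.
\end{Lem}

\begin{proof}
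By hypothesis, the character of $H^1(K,M)$ defined by $a$ is the
pull-back of a character of $H^1(K,A)$. The pull-back of the latter
to $H^1(K,A[n])$ kills $A(K)$. By (D1) and (D2) it is the cup product
with the Kummer class $\delta b$ of a point $b\in B(K)$. By (D1)
again, $a$ is the image of $\delta b$ under $A[n]'\to M'$. Hence
$\theta_S(a)=\pi^*\theta_A(\delta b)$, and we may assume that $S=A$
and $a=\delta b$.

Represent $b$ by a divisor $D_0$ on $A_K$. Choose a divisor $D$ on
$A_{\ol K}$, algebraically equivalent to zero, with $nD\sim D_0$.
Since $[n]^*D\sim nD$, there is a function $f$ with divisor
$[n]^*D-D_0$. Then $f_\sigma=\sigma f/f$ has divisor
$[n]^*(\sigma D-D)$. By the definition of the Weil pairing (whose
sign is immaterial), $a$ is represented by the cocycle
$a_\sigma(m)=mf_\sigma/f_\sigma$.

Define a cochain $c\colon G\to\ol K(A)^*$ by $c(m,\sigma)=mf/f$. For
$g=(m,\sigma)$ and $g'=(m',\sigma')$ put $m''=\sigma(m')$. Then
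$$
dc(g,g')=\frac{(m+m'')\sigma f}{m\sigma f}\cdot
\frac{f}{(m+m'')f}\cdot\frac{mf}{f}
=m\Bigl(\frac{m''f_\sigma}{f_\sigma}\Bigr)=a_\sigma(m''),
$$
which is $(a\cup\tau)(g,g')$. So $\theta_A(a)$ vanishes in
$\Br K(A)$, and hence in $\Br A_K$.
\end{proof}

The next lemma is the heart of the proof. It needs no finiteness
hypothesis.

\begin{Lem}\label{divide}
Let $V$ be a torsor under $S$ which satisfies {\rm(H)}. Then there is
a class $u\in H^1(k,S)$ with $nu=[V]$ and $\pi(u)\in\sha^1(A)$.
\end{Lem}

\begin{proof}
Choose $x\in V(\ol k)$, so that $\xi_\sigma=\sigma x-x$ represents
$[V]$. Since $S(\ol k)$ is divisible, there is a \emph{cochain}
$u\in C^1(\Gamma,S(\ol k))$ with $nu=\xi$. By (H), $V$ has a point
over each $k_v$. Write it as $x+ny_v$ with $y_v\in S(\ol{k_v})$; its
rationality means that $\xi=-n\,dy_v$ on $\Gamma_v$. The cochains
$$e=du,\qquad t_v=u+dy_v$$
take values in $M$, and $dt_v=e$. We claim that the following holds
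for all such choices of $u$ and $(y_v)$.

\medskip\noindent
\emph{Claim. Let $a\in Z^1(\Gamma,M')$ and
$h\in C^2(\Gamma,\ol k^*)$ satisfy $dh=a\cup e$. If
$\theta_S(a_v)=0$ for all $v$, then}
\begin{equation}\label{rec}
\sum_v\inv_v(a\cup t_v+h)=0.
\end{equation}

The map $\ol S\to V$, $y\mapsto x+ny$, is a Galois covering with
group
$$E=\{(s,\sigma)\in S(\ol k)\rtimes\Gamma\mid ns=\xi_\sigma\},$$
an extension of $\Gamma$ by $M$ which acts by $y\mapsto s+\sigma y$.
The coordinate $s$ is a 1-cocycle on $E$, so $u-s$ is an $M$-valued
cochain on $E$ with coboundary $e$. Therefore
$$a\cup(u-s)+h$$
is a 2-cocycle on $E$ with values in $\ol k^*$, and it defines a
class $\beta\in\Br V$. On the subgroup $M$ this cocycle is constant,
hence a coboundary, so $\beta\in\Br_1V$.

Over $k_v$, take $y_v$ as origin upstairs and $x+ny_v$ as origin in
$V_v$. The covering becomes multiplication by $n$ on $S$, and the
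cocycle $\tau$ is $s+dy_v$. Since $u-s=t_v-\tau$, we get
$$\beta_v=[a\cup t_v+h]-\theta_S(a_v)=[a\cup t_v+h].$$
So $\beta$ is locally constant, and (H) gives (\ref{rec}). This
proves the claim, which we now apply twice.

\medskip\noindent
\emph{Step 1: we can take $u$ to be a cocycle.} The class of $e$ lies
in $\sha^2(M)$. The claim applies to every $a\in\sha^1(M')$, and says
that $e$ is orthogonal to $a$ under the pairing (D4). So $e$ is the
coboundary of an $M$-valued cochain. Subtracting this cochain from
$u$, we obtain $e=0$, and still $nu=\xi$.

\medskip\noindent
\emph{Step 2: we can make $\pi(u)$ locally trivial.} The $t_v$ are
now cocycles, and $t_v$ has the same class as $u$ in $H^1(k_v,S)$.
The torsor defined by $u$ has points at almost all places. At these
places we choose $y_v$ with $u=-dy_v$, so that $t_v=0$. Then
$t=(t_v)$ lies in $\mathbf P^1(M)$. For almost all $v$, unramified
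classes vanish in $H^1(k_v,A)$ by Lang's theorem \cite[I.3.8]{ADT}.
So we have a continuous map to a discrete group
$$\phi\colon\mathbf P^1(M)\to\bigoplus_vH^1(k_v,A).$$

Let $\chi$ be any character of the target which kills
$\phi(H^1(k,M))$. By (D3), $\chi\circ\phi$ is given by a class
$a\in H^1(k,M')$. Each $a_v$ is then orthogonal to the kernel of
$H^1(k_v,M)\to H^1(k_v,A)$, so $\theta_S(a_v)=0$ by
Lemma~\ref{local}. The claim, with $h=0$, gives $\chi(\phi(t))=0$.

As this holds for all such $\chi$, we have $\phi(t)=\phi(t')$ for
some $t'\in H^1(k,M)$. The class $u-t'\in H^1(k,S)$ has both of the
required properties.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{curves}]
Let $U\subseteq X$ be open and non-empty. Its semi-Albanese torsor
$V$ is a torsor under an extension $S$ of $A$ by a torus $T$, and it
satisfies (H) by Lemma~\ref{open}. Let $N$ be the order of
$\sha^1(A)$, and $r$ the degree of a finite extension of $k$ which
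splits $T$. By Hilbert's Theorem 90, $r$ kills $H^1(k,T)$. Apply
Lemma~\ref{divide} with $n=rN$. Then $\pi(Nu)=0$, so $Nu$ comes from
$H^1(k,T)$, and
$$[V]=r(Nu)=0.$$
Lemma~\ref{period} gives $P_U=1$. Since $U$ was arbitrary,
$\widetilde P=1$.

For the curve $C$, this yields a class of degree 1 in
$(\Pic\ol C)^\Gamma$, and we finish by the usual argument, as in
\cite{ES}. The Hochschild-Serre spectral sequence gives an exact
sequence
$$\Pic C\to(\Pic\ol C)^\Gamma\to\Br k\to\Br C.$$
An element of the kernel of the last map vanishes in each $\Br k_v$,
by evaluation on a local zero-cycle of degree 1. It is therefore
zero. So our class comes from a divisor of degree 1 on $C$, and
$I=1$.
\end{proof}

\begin{Rem}
The argument for $[V]=0$ applies to any torsor under a semi-abelian
variety which satisfies (H), provided $\sha^1(A)$ is finite. Thus
Lemmas~\ref{local} and~\ref{divide} also prove
\cite[Theorem 1.1]{HSz2}, without assuming the cases due to Manin and
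Sansuc.
\end{Rem}

\end{document}
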